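\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}%
\textbf{(\thetheorem)}\ \ignorespaces}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\divi}{div}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}

\title{The inverse problem for linear actions.\\
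Rings of invariants and section rings of rational varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the graded algebras, finitely generated or not, which occur as
rings of invariants of linear representations over an algebraically closed
field.

Up to a rescaling of the degrees, they are exactly the section rings of
$\QQ$-divisors on normal projective rational varieties. They are also exactly
the algebraically closed graded subalgebras of polynomial rings. The group can
always be chosen connected and solvable.

It follows that a finitely generated normal graded domain is a ring of
invariants of a linear representation if and only if its field of fractions
is algebraically closed in a purely transcendental extension of the base
field. The Cox ring of every smooth projective rational variety is such a ring
of invariants, as Mukai showed for blow-ups of projective spaces at points.
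Every normal singularity appears, up to a smooth factor, on the spectrum of a
finitely generated ring of invariants.
\end{abstract}

\section{Introduction}

The aim of this paper is to describe all the graded algebras which are rings
of invariants of linear representations.

Let $k$ be an algebraically closed field, $V$ a finite dimensional $k$-vector
space, and $G$ a subgroup of $\GL(V)$. Hilbert's fourteenth problem asked if
$k[V]^G$ is finitely generated, and Nagata \cite{Nagata} showed that it need
not be. Some finiteness survives. The ring $k[V]^G$ is a Krull domain, and its
class group is finitely generated, by Magid \cite{Magid} for connected $G$ and
by Hashimoto \cite{Hashimoto} in general. These are necessary conditions for
an algebra to be a ring of invariants. We look for a condition which is also
sufficient.

Besides invariant subrings, the introduction of \cite{Hashimoto} names another
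geometric source of non-Noetherian Krull domains, the rings of sections of
divisors. For a normal projective variety $X$ and a $\QQ$-divisor $D$ on it,
set
\[
R(X,D)=\bigoplus_{d\geq0}H^0(X,\OO_X(\lfloor dD\rfloor)).
\]
Our main result says that the two families coincide when $X$ ranges over the
rational varieties. We write $R\approx R'$ if there is an isomorphism of
algebras $R\rightarrow R'$ which multiplies all degrees by a fixed positive
rational number.

\begin{trivlist}\item[\hskip\labelsep\bf Theorem~\ref{main.thm}]
For a graded $k$-algebra $R=\bigoplus_{d\geq0}R_d$ with $R_0=k$, the following
are equivalent.
\begin{enumerate}
\item[\bf 1] $R\approx k[V]^G$ for some $V$ and some subgroup $G$ of $\GL(V)$.
\item[\bf 2] $R\approx k[V]^G$ for some $V$ and some closed connected solvable
subgroup $G$ of $\GL(V)$.
\item[\bf 3] $R\approx R(X,D)$ for some normal projective rational variety $X$
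and some $\QQ$-divisor $D$ on $X$.
\item[\bf 4] $R\approx R'$ for some algebraically closed graded subalgebra
$R'$ of a polynomial ring whose variables have positive degrees.
\end{enumerate}
\end{trivlist}

No assumption is made on the characteristic of $k$, on the singularities of
$X$, or on the positivity of $D$.

Hilbert stated his problem for the rings $L\cap k[x_1,\ldots,x_n]$, where $L$
is a subfield of $k(x_1,\ldots,x_n)$. The algebras in {\bf 4} are the graded
rings of this form with $L$ algebraically closed in $k(x_1,\ldots,x_n)$. So for
these fields, the graded case of his general formulation is no more general
than the case of linear actions. In particular, a graded ring of invariants of
a nonlinear action of a connected group on an affine space is also the ring of
invariants of a linear action of another group
(Corollary~\ref{nonlinear.thm}).

For finitely generated algebras the answer is purely birational. Let us call a
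variety {\em strongly unirational} if its function field is algebraically
closed in a purely transcendental extension of $k$. Stably rational varieties
have this property.

\begin{trivlist}\item[\hskip\labelsep\bf Corollary~\ref{fg.thm}]
A finitely generated graded domain $R\neq k$ with $R_0=k$ satisfies the
conditions of Theorem~\ref{main.thm} if and only if $R$ is normal and
$\Proj R$ is strongly unirational.
\end{trivlist}

This is in sharp contrast with the linearly reductive case, where $k[V]^G$ is
Cohen--Macaulay \cite{HR}, and has rational singularities in characteristic
zero \cite{Boutot}. In fact, every normal singularity occurs on a finitely
generated ring of invariants, up to a smooth factor
(Corollary~\ref{murphy.thm}). This is an instance of Murphy's law in the sense
of Vakil \cite{Vakil}, restricted to normal singularities as it must be.

We also prove that the Cox ring of any smooth projective rational variety is a
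ring of invariants of a linear representation (Corollary~\ref{cox.thm}). So
the question whether a given smooth projective rational variety is a Mori
dream space \cite{HK} is always a case of Hilbert's problem for a linear
action.

Let us recall the earlier work. Zariski \cite{Zariski} interpreted the rings of
Hilbert's problem in terms of divisors on projective varieties, and the
implication {\bf 4}$\Rightarrow${\bf 3} is a graded form of his observation.
Building on Nagata \cite{Nagata2}, Winkelmann \cite{Winkelmann} solved the
inverse problem for actions on {\em arbitrary} normal affine varieties: the
rings of invariants are the rings of functions on normal quasi-affine
varieties. There the variety acted on is built from the given ring, and is as
complicated as the ring itself.

For linear actions, the realizations known to us concern particular families.
Mukai \cite{Mukai} identified the rings of invariants of Nagata's
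representations with the Cox rings of blow-ups of projective spaces at points.
A'Campo-Neuen \cite{ACN} derived a linear counterexample from the example of
Roberts \cite{Roberts}. Doran and Giansiracusa \cite{DG} treated iterated
blow-ups along linear subspaces, including $\overline M_{0,n}$, by actions on
affine spaces which are in general not linear. Recently Tevelev \cite{Tevelev}
identified the rings of invariants of two representations of $\mathbb G_a^2$
with the Cox rings of weighted blow-ups of weighted projective planes, and
proved that one of them is not finitely generated. In all these blow-ups the
centers are points or linear spaces. The new point in Theorem~\ref{main.thm}
is that the centers may be arbitrary varieties.

The main implication {\bf 3}$\Rightarrow${\bf 2} is proved as follows. Up to
passing to a Veronese subring, $R(X,D)$ is spanned by the forms
$F\in k[x_0,\ldots,x_n]$ satisfying finitely many inequalities $w_i(F)\geq0$,
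where the $w_i$ are divisorial valuations. We move these conditions to an
auxiliary projective space. We choose a hypersurface $D_i\subset\PP^{n+1}$
whose function field is the residue field of $w_i$, and express the $i$th
inequality as the integrality of $F$ on a lattice over the local ring of
$D_i$. Many other forms are integral on these lattices, if their coefficients
are allowed to be rational functions on $\PP^{n+1}$ with poles along the
$D_i$. We get rid of them by blowing up points of $\bigcup D_i$ until the
complement of its strict transform has only constant functions. This blow-up
is a quotient of one of Nagata's representations $V_0$, and the lattices give
an equivariant reflexive module over $k[V_0]$, an object of the kind studied
in \cite{Hashimoto}. A high truncation of this module has a linear
presentation, and the presentation defines the linear action we need.

Section~2 fixes the notation. In section~3 we prove the implications
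{\bf 1}$\Rightarrow${\bf 4} and {\bf 4}$\Rightarrow${\bf 3}. Section~4
contains the construction just described. The proof of
Theorem~\ref{main.thm} is completed in section~5, and section~6 is devoted to
the applications.

\section{Preliminaries}

\para
Throughout, $k$ is an algebraically closed field. A variety is an integral
separated $k$-scheme of finite type, and algebraic groups are affine and
reduced. The field of fractions of a domain $R$ is denoted by $Q(R)$. A graded
algebra means a $k$-algebra $R=\bigoplus_{d\geq0}R_d$ with $R_0=k$, and
$R^{(c)}=\bigoplus_dR_{cd}$ is its $c$th Veronese subring. The ring $k[V]$ of
polynomial functions on a vector space $V$ has the standard grading.

\para\label{section-ring.par}
Let $X$ be a normal projective variety and $D$ a $\QQ$-divisor on it. For a
prime divisor $P$, we write $v_P$ for its valuation and $D_P$ for its
coefficient in $D$. We set
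\[
\Gamma(X,D)=\{a\in k(X)\mid v_P(a)+D_P\geq0\text{ for all }P\},
\]
and regard $R(X,D)$ as the subring $\bigoplus_{d\geq0}\Gamma(X,dD)\tau^d$ of
$k(X)[\tau]$. It is an intersection of valuation rings of $k(X)(\tau)$, so it
is integrally closed in this field.

We use the following theorem of Demazure \cite{Demazure}. If $R\neq k$ is a
finitely generated normal graded domain, then $R\approx R(\Proj R,D)$ for some
$\QQ$-divisor $D$.

\para\label{gauss.par}
Let $K$ be a finitely generated extension field of $k$. A discrete valuation
$v$ of $K$ over $k$ is {\em divisorial} if its ring $\OO_v$ is a localization
of a finitely generated $k$-algebra. Then the residue field of $v$ is finitely
generated, and its transcendence degree is one less than that of $K$.

Let $v$ be divisorial with value group $\ZZ$, and let $\beta=p/q\in\QQ$ be in
lowest terms with $q>0$. The formula
\[
w\Bigl(\sum_ja_jy^j\Bigr)=\min_j\,(q\,v(a_j)+pj)
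\]
defines a valuation $w$ of $K(y)$, the {\em extension of $v$ of slope
$\beta$}. It is divisorial. Indeed, take a prime element $\pi$ of $\OO_v$ and
integers $i,j$ with $iq+jp=1$, and set $\theta=y^q\pi^{-p}$ and
$\varpi=\pi^iy^j$. Then $\OO_w$ is the localization of
$\OO_v[\theta^{\pm1},\varpi]$ at the prime ideal generated by $\varpi$.

\para\label{lattice.par}
Let $\OO$ be a DVR with $E=Q(\OO)$. A {\em lattice} in $E^{n+1}$ is a finitely
generated $\OO$-submodule $\Lambda$ which spans $E^{n+1}$. Let
$\lambda_1,\ldots,\lambda_s$ generate $\Lambda$. We say that
$F\in E[x_0,\ldots,x_n]$ is {\em integral on $\Lambda$} if
\[
F(\xi_1\lambda_1+\cdots+\xi_s\lambda_s)\in\OO[\xi_1,\ldots,\xi_s],
\]
where the $\xi_j$ are variables. This does not depend on the generators, since
each set of generators is obtained from another by an $\OO$-linear
substitution. The polynomial $F$ is integral on $\Lambda$ if and only if its
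homogeneous components are.

A DVR $\OO'$ {\em lies over} $\OO$ if $E\subset Q(\OO')$ and
$\OO'\cap E=\OO$. In this case $F$ is integral on $\Lambda$ if and only if it
is integral on $\OO'\Lambda$.

\para\label{closed.par}
A subalgebra $R$ of a domain $S$ is {\em algebraically closed} in $S$ if every
element of $S$ which is algebraic over $Q(R)$ lies in $R$. If so, then
$R=Q(R)\cap S$.

Assume moreover that $S$ is integrally closed in a field $K\supset S$. Then
$Q(R)$ is algebraically closed in $K$. Indeed, if $\theta\in K$ is algebraic
over $Q(R)$, then $r\theta$ is integral over $R$ for some
$r\in R\setminus0$. So $r\theta$ lies in $S$, and hence in $R$.

\section{Algebraically closed subalgebras of section rings}

\begin{lemma}\label{pullback.thm}
Let $\pi:X'\rightarrow X$ be a surjective morphism of normal projective
varieties such that $k(X)$ is algebraically closed in $k(X')$. For any
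$\QQ$-divisor $D$ on $X$, there is a $\QQ$-divisor $D'$ on $X'$ with
$R(X',D')=R(X,D)$.
\end{lemma}

\begin{proof}
Take a Cartier divisor $A\geq D$. For each component $P$ of $A-D$, choose a
prime divisor $P'$ of $X'$ with $\pi(P')=P$, and let $e_P$ be the integer such
that $v_{P'}=e_Pv_P$ on $k(X)$. Set
\[
D'=\pi^*A-\sum_Pe_P(A-D)_P\,P'.
\]
Since $\pi_*\OO_{X'}=\OO_X$, we have
$\Gamma(X',dD')\subset\Gamma(X',d\pi^*A)=\Gamma(X,dA)$. As
$D'_{P'}=e_PD_P$, an element $a$ of $\Gamma(X,dA)$ lies in $\Gamma(X',dD')$ if
and only if $v_P(a)+dD_P\geq0$ for all the components $P$ of $A-D$. This means
that $a\in\Gamma(X,dD)$.
\end{proof}

\begin{lemma}[cf.~\cite{Zariski}]\label{zariski.thm}
Let $R\neq k$ be an algebraically closed graded subalgebra of $R(X,D)$. Then
$R\approx R(X',D')$ for some normal projective variety $X'$ birational to $X$
and some $\QQ$-divisor $D'$ on $X'$.
\end{lemma}

\begin{proof}
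By (\ref{closed.par}), the field $L=Q(R)\cap k(X)$ is algebraically closed in
$k(X)$. Let $Z$ be a projective variety with $k(Z)=L$. By
Lemma~\ref{pullback.thm}, we may replace $X$ by the normalization of the graph
of $X\dashrightarrow Z$, and assume that $X\rightarrow Z$ is a morphism.

Let $e$ be the greatest common divisor of the degrees in which $R$ is nonzero.
There is some $a\in k(X)^\times$ with $a\tau^e\in Q(R)$. As
$R=Q(R)\cap R(X,D)$, we have $R_{ej}=R(X,D)_{ej}\cap L\cdot(a\tau^e)^j$. Hence
\[
R\approx\bigoplus_{j\geq0}(L\cap\Gamma(X,jD_1))\tau^j,
\qquad D_1=eD+\divi a.
\]
Write $D_1=D_h+D'$, where the components of $D_h$ dominate $Z$ and those of
$D'$ do not. An element of $L^\times$ has order zero along any prime divisor
dominating $Z$. Since $R\neq k$, it follows that $D_h\geq0$, and then that
$L\cap\Gamma(X,jD_1)=L\cap\Gamma(X,jD')$ for all $j$.

An element of $\Gamma(X,jD')$ has no poles on the generic fiber of
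$X\rightarrow Z$, which is normal and proper over $L$. So it is algebraic over
$L$, and lies in $L$. Thus $R\approx R(X,D')$.
\end{proof}

If $G$ is connected, then $k[V]^G$ is algebraically closed in $k[V]$. For
disconnected $G$ this may fail, and we have to change the polynomial ring.

\begin{lemma}\label{disconnected.thm}
Let $G$ be any subgroup of $\GL(V)$. Then $k[V]^G\approx R'$ for some
algebraically closed graded subalgebra $R'$ of a standard graded polynomial
ring.
\end{lemma}

\begin{proof}
Set $R=k[V]^G$. Replacing $G$ by its closure, we may assume that it is an
algebraic group. There is a finite subgroup $\Gamma$ of $G$ with
$G=\Gamma\cdot G^\circ$ \cite[Theorem~1.1]{Brion}. Every finite group is the
Galois group of an extension of $k(t)$; this is the Riemann existence theorem
in characteristic zero, and is due to Harbater \cite{Harbater} in positive
characteristic. Let $K/k(t)$ be a Galois extension with group $\Gamma$.

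Let $\Gamma$ act diagonally on $K[V]=K\otimes_kk[V]$. By Galois descent,
$K\otimes_kV^*$ has a $K$-basis $u_1,\ldots,u_n$ fixed by $\Gamma$, and
$K[V]^\Gamma=k(t)[u]$. Write a basis of $V^*$ as $x_j=\sum_ic_{ji}u_i$.
Dividing the $u_i$ by a polynomial in $t$, we may assume that the $c_{ji}$ are
integral over $k[t]$. Choose $c\geq0$ such that the $t^{-c}c_{ji}$ are
integral over the local ring of $t=\infty$. Then each element of $R_d$ is a
form of degree $d$ in $u$, whose coefficients are polynomials in $t$ of degree
at most $cd$.

Let $t_0$ be a new variable, and set $t_1=t_0t$ and $u_i'=t_0^{-c}u_i$. Then
$S=k[t_0,t_1,u'_1,\ldots,u'_n]$ is a polynomial ring, and
$R_d\subset S_{(c+1)d}$. It remains to show that $R$ is algebraically closed
in $S$.

Let $h\in S$ be algebraic over $Q(R)$. As $Q(S)=k(t,u)(t_0)$, we have
$h\in k(t,u)$. As $S\subset k(t,t_0)[u]$, it follows that
$h\in k(t)[u]=K[V]^\Gamma$. The field $k(V)$ is algebraically closed in
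$K(V)$, because $k$ is algebraically closed. So
$h\in k(V)\cap K[V]=k[V]$, and $h$ is fixed by $\Gamma$. Being algebraic over
$Q(R)$, it has a finite $G$-orbit, and so it is fixed by $G^\circ$. Thus
$h\in R$.
\end{proof}

\section{Linearization of valuations}

The goal of this section is the following.

\begin{proposition}\label{key.thm}
Let $n\geq1$, and let $w_1,\ldots,w_r$ be divisorial valuations of
$k(x_0,\ldots,x_n)$. Set
\[
R=\bigoplus_{d\geq0}
\{F\in k[x_0,\ldots,x_n]_d\mid w_i(F)\geq0\text{ for }1\leq i\leq r\}.
\]
Then there are a vector space $V$, a closed connected solvable subgroup $G$ of
$\GL(V)$, and an isomorphism $R\cong k[V]^G$ which multiplies all degrees by a
fixed positive integer.
\end{proposition}

We write $k[x]$ for $k[x_0,\ldots,x_n]$ and $k(x)$ for its field of fractions.
The first lemma turns a valuation into a lattice. The underlying idea, that a
divisorial valuation is the order of vanishing along the generic arc of a
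cylinder, is familiar from the theory of arc spaces \cite{ELM}.

\begin{lemma}\label{lattice.thm}
Let $w$ be a divisorial valuation of $k(x)$. Let $\OO$ be a DVR containing $k$
whose residue field is $k$-isomorphic to that of $w$, and set $E=Q(\OO)$.
There is a lattice $\Lambda\subset E^{n+1}$ such that a homogeneous
$F\in k[x]$ is integral on $\Lambda$ if and only if $w(F)\geq0$.
\end{lemma}

\begin{proof}
Let $\pi$ be a prime element of $\OO$, let $\hat\OO$ be the completion, and
set $\hat E=Q(\hat\OO)$. As $k$ is perfect, both $\hat\OO$ and $\hat\OO_w$
have coefficient fields containing $k$ \cite[Theorem~28.3]{CRT}. So they are
isomorphic $k$-algebras. We obtain an embedding
$\iota:k(x)\rightarrow\hat E$ over $k$ with $\iota^{-1}(\hat\OO)=\OO_w$. Set
$\gamma=(\iota(x_0),\ldots,\iota(x_n))\in\hat E^{n+1}$.

Let $\xi=(\xi_0,\ldots,\xi_n)$ be variables, and set
$\OO'=\hat\OO[\xi]_{(\pi)}$. For $N\geq0$, let
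$\sigma_N:k(x)\rightarrow\hat E(\xi)$ be the embedding given by
$x\mapsto\gamma+\pi^N\xi$. For each $a\in k(x)$, the difference
$\sigma_N(a)-\iota(a)$ tends to zero $\pi$-adically as $N\rightarrow\infty$.
Write $\OO_w$ as a localization of $k[a_1,\ldots,a_s]$, and fix $N$ such that
$\sigma_N(a_j)-\iota(a_j)\in\pi\OO'$ for all $j$. Then $\sigma_N$ maps
$k[a_1,\ldots,a_s]$ into $\OO'$, and it agrees with $\iota$ modulo $\pi$
there. In particular, the elements of this ring which are units of $\OO_w$ go
to units of $\OO'$. Hence $\sigma_N(\OO_w)\subset\OO'$.

Set $\hat\Lambda=\hat\OO\gamma+\pi^N\hat\OO^{n+1}$ and
$\Lambda=\hat\Lambda\cap E^{n+1}$. Then $\Lambda$ is a lattice, and
$\hat\OO\Lambda=\hat\Lambda$. A homogeneous $F\in k[x]$ is integral on
$\Lambda$ if and only if $F(\eta\gamma+\pi^N\xi)\in\hat\OO[\eta,\xi]$, where
$\eta$ is a further variable. By homogeneity, this is equivalent to
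\[
\sigma_N(F)=F(\gamma+\pi^N\xi)\in\hat\OO[\xi].
\]
If this holds, then putting $\xi=0$ gives $\iota(F)\in\hat\OO$, that is,
$w(F)\geq0$. Conversely, if $w(F)\geq0$, then
$\sigma_N(F)\in\OO'\cap\hat E[\xi]=\hat\OO[\xi]$.
\end{proof}

For a closed point $p$ of $\PP^m$ with $m\geq2$, let $v_p$ be the valuation of
the exceptional divisor of the blow-up at $p$.

\begin{lemma}\label{constant.thm}
Let $m\geq2$, and let $D\subset\PP^m$ be a reduced hypersurface. There is a
finite set $S\subset\PP^m$ with the following property. If
$\varphi\in k(\PP^m)$ has no poles outside $D$, and $v_p(\varphi)\geq0$ for
all $p\in S$, then $\varphi\in k$.
\end{lemma}

\begin{proof}
Let $D$ be defined by the form $g$ of degree $\delta$. By Bertini's theorem,
there are forms $h_1,\ldots,h_{m-1}$ of degree $\delta+1$ such that the scheme
$S=V(g,h_1,\ldots,h_{m-1})$ is finite and reduced. Let $B$ be the blow-up of
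$\PP^m$ along $S$, and $\tilde D$ the strict transform of $D$. A function
$\varphi$ as in the statement is regular on $B\setminus\tilde D$.

Take two closed points $y,y'$ of $\PP^m\setminus D$. We can choose linear
forms $l_j$ such that each $h_j+gl_j$ vanishes at $y$ and $y'$. Set
\[
C=V(h_1+gl_1,\ldots,h_{m-1}+gl_{m-1}).
\]
Then $C\cap D=S$ as schemes. As this is finite, $C$ is a complete intersection
curve, and hence it is connected. At each point of $S$, the local equations of
$D$ and $C$ together form a regular system of parameters. So $C$ is smooth and
transversal to $D$ at these points. Its strict transform is therefore a
connected complete curve in $B\setminus\tilde D$ passing through $y$ and $y'$.
Thus $\varphi(y)=\varphi(y')$.
\end{proof}

\para\label{nagata.par}
We recall the representations of Nagata \cite{Nagata}. Let $m\geq2$, and let
$p_1,\ldots,p_l$ be distinct points of $\PP^m$, given by vectors
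$\hat p_1,\ldots,\hat p_l$ which span $k^{m+1}$. Let $V_0=k^{2l}$ have
coordinates $a_1,b_1,\ldots,a_l,b_l$. Let $G_0$ be the group of the
transformations
\[
(a_s,b_s)\mapsto(\lambda_sa_s,\ \lambda_s(\lambda_0b_s+t_sa_s))
\qquad(1\leq s\leq l),
\]
where $\lambda_0,\ldots,\lambda_l\in k^\times$ and $\sum_st_s\hat p_s=0$. It
is a closed connected solvable subgroup of $\GL(V_0)$ containing the scalars.
The vector
\[
z=\sum_s(b_s/a_s)\hat p_s
\]
defines a dominating rational map $V_0\dashrightarrow\PP^m$, by which we
regard $E=k(\PP^m)$ as a subfield of $K=k(V_0)$. For a height one prime $\fp$
of $k[V_0]$, we write $\OO_\fp$ for the DVR $k[V_0]_\fp$.

The next lemma is contained in Mukai's description of this quotient
\cite{Mukai}. We include the short proof, as our points are in special
position.

\begin{lemma}\label{nagata.thm}
We have $K^{G_0}=E$. If $\OO$ is the local ring of a prime divisor of $\PP^m$,
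or the ring of one of the $v_{p_s}$, then some $\OO_\fp$ lies over $\OO$.
\end{lemma}

\begin{proof}
In the coordinates $a_s$ and $c_s=b_s/a_s$, the action is
$a_s\mapsto\lambda_sa_s$ and $c_s\mapsto\lambda_0c_s+t_s$. So the invariant
rational functions are the homogeneous rational functions of degree zero in
$z=\sum_sc_s\hat p_s$. This is the first assertion.

On the open set where $a_1\cdots a_l\neq0$ and $z\neq0$, the map to $\PP^m$ is
smooth and surjective. So each prime divisor of $\PP^m$ is dominated by a
prime divisor of $V_0$.

Now fix $s$, and choose coordinates $y_0,\ldots,y_m$ with
$\hat p_s=(1,0,\ldots,0)$. We have $a_sz=b_s\hat p_s+a_sz'$, where $z'$ does
not involve $a_s$ or $b_s$. The coordinates $z'_1,\ldots,z'_m$ are
algebraically independent, since the other $\hat p_{s'}$ span
$k^{m+1}/k\hat p_s$. For a form $f=\sum_jy_0^{d-j}f_j(y_1,\ldots,y_m)$ of
degree $d$,
\[
f(a_sz)=\sum_j(b_s+a_sz'_0)^{d-j}a_s^jf_j(z'_1,\ldots,z'_m).
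\]
Its order along $a_s=0$ is the least $j$ with $f_j\neq0$, which is the
multiplicity of $f$ at $p_s$. Thus $\OO_{(a_s)}$ lies over the ring of
$v_{p_s}$.
\end{proof}

The last lemma replaces an equivariant module by a linear representation. We
let $G_0$ act on $K^{n+1}$ through its action on $K$.

\begin{lemma}\label{linear.thm}
Let $N\subset K^{n+1}$ be a $G_0$-stable $k[V_0]$-submodule of rank $n+1$,
contained in $g^{-1}k[V_0]^{n+1}$ for some nonzero semi-invariant
$g\in k[V_0]$. Then there are a vector space $V$, a closed connected solvable
subgroup $G$ of $\GL(V)$, and an isomorphism
\[
\{F\in E[x]\mid F\text{ is integral on }N_\fp
\text{ for all height one primes }\fp\}\cong k[V]^G,
\]
which multiplies the degree in $x$ by a fixed positive integer.
\end{lemma}

\begin{proof}
The module $N$ is finitely generated, and $G_0$ acts on it rationally. As
$G_0$ contains the scalars, $N$ is graded. For $t\gg0$, the truncation
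$N_{\geq t}$ is generated by $W=N_t$ and has a linear free resolution
\cite[section~1]{EG}. Fix such a $t\geq0$. Then the natural map
\[
\epsilon:k[V_0]\otimes_kW\rightarrow N
\]
has image $N_{\geq t}$, and its kernel is generated by
\[
A=\Ker(V_0^*\otimes_kW\rightarrow N_{t+1})\subset\Hom_k(V_0,W).
\]
Both $W$ and $A$ are finite dimensional $G_0$-modules.

Set $V=V_0\oplus W$. The vector group $A$ acts on $V$ by
\[
\alpha\cdot(v,w)=(v,\ w+\alpha(v)).
\]
This action is linear, and is normalized by the diagonal action of $G_0$. So
$G=A\rtimes G_0$ is a closed connected solvable subgroup of $\GL(V)$.

Regard $k[V]$ as a subring of the ring $K[W]$ of polynomial functions on the
$K$-vector space $K\otimes_kW$. An element $\alpha\in A$ acts on $K[W]$ as the
translation by $\alpha\in K\otimes_kW$. Since $k$ is infinite, a polynomial
invariant under the translations in $k\alpha$ is invariant under those in
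$K\alpha$. Now $\epsilon$ extends to a surjection
$\epsilon_K:K\otimes_kW\rightarrow K^{n+1}$ with kernel $KA$. Hence
$F\mapsto F\circ\epsilon_K$ is an isomorphism from $K[x]$ onto $K[W]^A$. As
$\epsilon_K$ is $G_0$-equivariant, the functions $x_j\circ\epsilon_K$ are
$G_0$-invariant. By Lemma~\ref{nagata.thm}, we get an isomorphism
\begin{equation}\label{iso.eq}
E[x]\cong K[W]^G,\qquad F\mapsto F\circ\epsilon_K.
\end{equation}

Let $\fp$ be a height one prime of $k[V_0]$. The module $N/N_{\geq t}$ has
finite length and $\dim V_0\geq2$, so a basis of $W$ generates the lattice
$N_\fp$. By (\ref{lattice.par}), the coefficients of $F\circ\epsilon_K$ lie in
$\OO_\fp$ if and only if $F$ is integral on $N_\fp$. Since
$k[V_0]=\bigcap_\fp\OO_\fp$, the map (\ref{iso.eq}) restricts to the desired
isomorphism.

Finally, $x_j\circ\epsilon_K$ is homogeneous of degree $t$ on $V_0$ and linear
on $W$, while the elements of $E$ have degree zero. So the degrees are
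multiplied by $t+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key.thm}]
We may assume that $r\geq1$. Set $m=n+1$ and $E=k(\PP^m)$.

Step~1. The residue field of $w_i$ is finitely generated of transcendence
degree $n$ over the perfect field $k$. So it is $k$-isomorphic to the function
field of an irreducible hypersurface $D_i\subset\PP^m$. Moving these by
projective transformations, we may assume that $D_1,\ldots,D_r$ are distinct.
Let $\OO_i\subset E$ be the local ring of $D_i$. Let
$\Lambda_i\subset E^{n+1}$ be the $\OO_i$-lattice given by
Lemma~\ref{lattice.thm} for $w_i$.

Step~2. Take a finite set $S$ as in Lemma~\ref{constant.thm} for
$D=\bigcup_iD_i$. Enlarging $S$ preserves its property, so we may assume that
$S$ spans $\PP^m$. Let $V_0$, $G_0$ and $K$ be as in (\ref{nagata.par}) for
the points of $S$.

Let $\Sigma_i$ be the set of the height one primes $\fp$ of $k[V_0]$ such that
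$\OO_\fp$ lies over $\OO_i$. It is nonempty by Lemma~\ref{nagata.thm}, and it
is finite, since a prime element of $\OO_i$ vanishes along each of its
members. The sets $\Sigma_i$ are disjoint. The connected group $G_0$ fixes $E$
pointwise, so it permutes $\Sigma_i$, and hence it stabilizes each member of
$\Sigma_i$. Therefore the product $g$ of generators of the primes in
$\Sigma=\bigcup_i\Sigma_i$ is a semi-invariant. Set
\[
N=k[V_0][1/g]^{n+1}\cap
\bigcap_{i=1}^r\ \bigcap_{\fp\in\Sigma_i}\OO_\fp\Lambda_i\ \subset K^{n+1}.
\]
This module is $G_0$-stable, and
$g^Mk[V_0]^{n+1}\subset N\subset g^{-M}k[V_0]^{n+1}$ for $M\gg0$. Since
localization commutes with finite intersections, we have
\[
N_\fp=\OO_\fp\Lambda_i\quad(\fp\in\Sigma_i),\qquad
N_\fp=\OO_\fp^{n+1}\quad(\fp\notin\Sigma)
\]
for each height one prime $\fp$.

Step~3. By Lemma~\ref{linear.thm}, it suffices to show that $R$ is the set of
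the $F\in E[x]$ which are integral on all the $N_\fp$.

Let $F\in E[x]$ be integral on all the $N_\fp$, and let $\varphi$ be one of
its coefficients. Let $\OO$ be the local ring of a prime divisor of $\PP^m$
other than the $D_i$, or the ring of $v_p$ for some $p\in S$. By
Lemma~\ref{nagata.thm}, some $\OO_\fp$ lies over $\OO$, and then
$\fp\notin\Sigma$. So $\varphi\in\OO_\fp\cap E=\OO$. By the choice of $S$, we
have $\varphi\in k$. Thus $F\in k[x]$.

On the other hand, any $F\in k[x]$ is integral on $N_\fp$ for
$\fp\notin\Sigma$. For $\fp\in\Sigma_i$, it is integral on $N_\fp$ if and only
if it is integral on $\Lambda_i$. By the choice of $\Lambda_i$, this means
that $w_i$ is nonnegative on each homogeneous component of $F$. As no
$\Sigma_i$ is empty, these conditions define exactly $R$.
\end{proof}

\section{Main result}

\begin{theorem}\label{main.thm}
For a graded $k$-algebra $R=\bigoplus_{d\geq0}R_d$ with $R_0=k$, the following
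are equivalent.
\begin{enumerate}
\item[\bf 1] $R\approx k[V]^G$ for some $V$ and some subgroup $G$ of $\GL(V)$.
\item[\bf 2] $R\approx k[V]^G$ for some $V$ and some closed connected solvable
subgroup $G$ of $\GL(V)$.
\item[\bf 3] $R\approx R(X,D)$ for some normal projective rational variety $X$
and some $\QQ$-divisor $D$ on $X$.
\item[\bf 4] $R\approx R'$ for some algebraically closed graded subalgebra
$R'$ of a polynomial ring whose variables have positive degrees.
\end{enumerate}
\end{theorem}

\begin{proof}
All four conditions hold for $R=k$, so we assume that $R\neq k$.

{\bf 2$\Rightarrow$1} is trivial, and {\bf 1$\Rightarrow$4} is
Lemma~\ref{disconnected.thm}.

{\bf 4$\Rightarrow$3}. By (\ref{section-ring.par}), the polynomial ring is,
after rescaling the degrees, a section ring on a weighted projective space.
This space is rational, so Lemma~\ref{zariski.thm} applies.

{\bf 3$\Rightarrow$2}. Set $n=\dim X$. If $n=0$, then $R(X,D)=k[\tau]$, and
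there is nothing to prove. Let $n\geq1$. By Lemma~\ref{pullback.thm}, we may
assume that there is a birational morphism $\mu:X\rightarrow\PP^n$. Choose a
form $h\in k[x]$ of degree $c\geq1$ with $\divi h\geq\mu_*D$. If
$a\in\Gamma(X,dD)$, then $ah^d$ is a form of degree $cd$. So
$a\tau^d\mapsto ah^d$ embeds $R(X,D)$ in $k[x]^{(c)}$.

Let $\mathcal P$ be the finite set consisting of the $\mu$-exceptional prime
divisors, the components of $D$, and the strict transforms of the components
of $\divi h$. A form $F$ of degree $cd$ is in the image of the embedding if
and only if
\begin{equation}\label{conditions.eq}
v_P(F/h^d)+dD_P\geq0\qquad\text{for all }P\in\mathcal P,
\end{equation}
since the inequality is automatic for $P\notin\mathcal P$. Let $w_P$ be the
extension of $v_P$ to $k(x)=k(X)(x_0)$ of slope
\[
\beta_P=\frac{D_P-v_P(h/x_0^c)}{c},
\]
see (\ref{gauss.par}). Then $w_P(F)$ is a positive multiple of
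\[
v_P(F/x_0^{cd})+cd\beta_P=v_P(F/h^d)+dD_P.
\]
So (\ref{conditions.eq}) says that $w_P(F)\geq0$ for all $P\in\mathcal P$.
Hence $R(X,D)\approx R_1^{(c)}$, where $R_1$ is the ring of
Proposition~\ref{key.thm} for the valuations $w_P$.

By that proposition, there is an isomorphism $R_1\cong k[V_1]^{G_1}$ with
$G_1$ connected and solvable, which multiplies the degrees by some integer
$s>0$. Let $G_1\times\mathbb G_m$ act on $V=V_1\oplus k$ by
\[
(g,\lambda)\cdot(v,y)=(\lambda gv,\ \lambda^{-sc}y),
\]
and let $G$ be its image in $\GL(V)$. This is a closed connected solvable
subgroup, and
\[
k[V]^G=\bigoplus_{d\geq0}(k[V_1]^{G_1})_{scd}\,y^d\approx R_1^{(c)}.
\]
This completes the proof.
\end{proof}

\section{Applications}

Let us call a graded algebra a {\em linear invariant ring} if it satisfies the
conditions of Theorem~\ref{main.thm}.

\begin{lemma}\label{unirational.thm}
If $X$ is a normal projective strongly unirational variety, then $R(X,D)$ is a
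linear invariant ring for every $\QQ$-divisor $D$.
\end{lemma}

\begin{proof}
There is a dominating rational map $\PP^m\dashrightarrow X$ such that $k(X)$
is algebraically closed in $k(\PP^m)$. Apply Lemma~\ref{pullback.thm} to the
normalization $X'$ of its graph. As $X'$ is rational, condition {\bf 3} holds.
\end{proof}

\begin{corollary}\label{fg.thm}
A finitely generated graded domain $R\neq k$ with $R_0=k$ is a linear
invariant ring if and only if $R$ is normal and $\Proj R$ is strongly
unirational.
\end{corollary}

\begin{proof}
The `if' part follows from (\ref{section-ring.par}) and
Lemma~\ref{unirational.thm}. Conversely, let $R$ be a linear invariant ring.
It is normal by condition {\bf 3}. By condition {\bf 4} and
(\ref{closed.par}), $Q(R)$ is algebraically closed in a purely transcendental
extension of $k$. As $Q(R)$ is purely transcendental over $k(\Proj R)$, the
latter field is algebraically closed in this extension as well.
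\end{proof}

\begin{remark}
In characteristic zero, unirational curves and surfaces are rational. So in
this case a finitely generated normal graded domain $R\neq k$ of dimension at
most three is a linear invariant ring if and only if $\Proj R$ is rational.
We do not know whether every unirational variety is strongly unirational.
\end{remark}

\begin{corollary}\label{cox.thm}
Let $X$ be a smooth projective strongly unirational variety, and let
$D_1,\ldots,D_s$ be divisors whose numerical classes are linearly independent,
with $s\geq1$. Then the multi-section ring
\[
\bigoplus_{\lambda\in\ZZ^s}H^0(X,\OO_X(\lambda_1D_1+\cdots+\lambda_sD_s))
\]
is isomorphic to $k[V]^G$ for some closed connected solvable subgroup $G$ of
some $\GL(V)$. In particular, this holds for the Cox ring of any smooth
projective rational variety, for example $\overline M_{0,n}$.
\end{corollary}

\begin{proof}
The pseudo-effective cone of $X$ contains no line. So the closed cone of the
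$\lambda\in\mathbb R^s$ with $\sum\lambda_iD_i$ pseudo-effective contains no
line, and its dual cone has nonempty interior. The dual cone then contains a
basis of the dual lattice: complete a primitive vector $v$ of the interior to
a basis, and add a large multiple of $v$ to the other vectors. Changing the
basis of $\ZZ^s$, we may thus assume that only the $\lambda$ with all
$\lambda_i\geq0$ contribute to the sum.

The multi-section ring is now the section ring of the tautological divisor on
the projective bundle $\PP(\bigoplus_i\OO_X(D_i))$. This bundle is strongly
unirational, and Lemma~\ref{unirational.thm} applies. If $X$ is rational, then
$\Pic X$ is free of finite rank, and numerical and linear equivalence agree.
The last assertion follows by taking a basis of $\Pic X$.
\end{proof}

\begin{corollary}\label{nonlinear.thm}
Let $S=k[x_1,\ldots,x_n]$, and let $R\subset S$ be one of the following.
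\begin{enumerate}
\item[\bf 1] $L\cap S$, where $L$ is an algebraically closed subfield of
$Q(S)$ in the relative sense, containing $k$.
\item[\bf 2] $S^H$, where $H$ is a connected algebraic group acting on
$\Spec S$, not necessarily linearly.
\item[\bf 3] The common kernel of a set of $k$-derivations of $S$, where $k$
has characteristic zero.
\end{enumerate}
If $R$ is a graded subalgebra for some choice of positive degrees of the
$x_i$, then $R$ is a linear invariant ring. In general, $R\cong R'/(u-1)$ for
some linear invariant ring $R'$ and some homogeneous $u\in R'$.
\end{corollary}

\begin{proof}
In each case $R$ is algebraically closed in $S$, and the first assertion is
condition {\bf 4}. In general, $R[u]$ is algebraically closed in $S[u]$, where
$u$ is a new variable. So
\[
R'=R[u]\cap k[u,ux_1,\ldots,ux_n]=\bigoplus_{d\geq0}\{f\in R\mid\deg f\leq d\}u^d
\]
is an algebraically closed graded subalgebra of the polynomial ring
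$k[u,ux_1,\ldots,ux_n]$. Clearly $R'/(u-1)\cong R$.
\end{proof}

\begin{corollary}\label{murphy.thm}
Let $y$ be a closed point of a normal variety $Y$. There are a finitely
generated linear invariant ring $R$ and a maximal ideal $\mathfrak m$ of $R$
such that
\[
\hat R_{\mathfrak m}\cong\hat\OO_{Y,y}[[t_1,t_2]].
\]
\end{corollary}

\begin{proof}
We may assume that $Y$ is affine. By a separable Noether normalization and the
primitive element theorem, $Y$ is the normalization of an irreducible
hypersurface $Y_0=V(f)$ in an affine space, with
$f_1=\partial f/\partial x_1$ prime to $f$. The hypersurface
\[
H=V(f+tf_1^2)
\]
in the space with the additional coordinate $t$ is integral and rational.

We compare $H$ with $Y_0\times\mathbb A^1$ by the substitution used in the
proof of Tougeron's implicit function theorem \cite{Tougeron}. By Taylor's
formula, there is a polynomial $\rho(x,u)$ with
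\[
f(x_1+uf_1,x_2,\ldots)=f+(u+u^2\rho)f_1^2.
\]
The maps $\alpha(x,u)=(x,u+u^2\rho)$ and
$\beta(x,u)=(x_1+uf_1,x_2,\ldots,u)$ are \'etale along $u=0$, and restrict to
the identity there. The formula says that
$\alpha^{-1}(H)=\beta^{-1}(Y_0\times\mathbb A^1)$. As normalization commutes
with \'etale base change, the normalization $Y'$ of $H$ has a closed point
$y'$ with $\hat\OO_{Y',y'}\cong\hat\OO_{Y,y}[[t_1]]$.

Let $X$ be a normal projective variety containing $Y'$ as an open subset, and
$A$ a very ample divisor on $X$. Since $X$ is rational, the finitely generated
algebra $R=R(X,A)$ is a linear invariant ring. The complement of the vertex in
$\Spec R$ is a $\mathbb G_m$-bundle over $X$. Any of its closed points over
$y'$ has the required property.
\end{proof}

The torus in condition {\bf 2} of Theorem~\ref{main.thm} cannot be dispensed
with, even for finitely generated factorial rings.

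\begin{example}
Let $k$ have characteristic zero, and let $R$ be the factorial ring
$k[x,y,z]/(x^2+y^3+z^7)$, where $x$, $y$, $z$ have degrees $21$, $14$, $6$.
The function field of $\Proj R$ is $k(y^3/x^2)$. So $R$ is a linear invariant
ring by Corollary~\ref{fg.thm}.

Suppose that $R\cong k[V]^G$ with $G$ connected and without nontrivial
characters. Then every factor in $k[V]$ of a nonzero invariant is invariant.
So $x$, $y$, $z$ remain irreducible in $k[V]$, and are pairwise coprime. Their
restrictions to a general line are pairwise coprime polynomials of positive
degrees $a$, $b$, $c$. With $M=\max(2a,3b,7c)$, the Mason--Stothers inequality
gives
\[
M<a+b+c\leq(1/2+1/3+1/7)M,
\]
which is absurd.
\end{example}

\begin{remark}
Let $R\cong k[V]^G$ with $G$ connected and solvable. By
\cite[section~6]{Hashimoto}, $\Cl(R)$ is a subquotient of the equivariant
class group $\Cl(G,V)$, which is the character group of $G$. So the rank of
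$G$ is at least the number of generators of $\Cl(R)$, and it cannot be bounded
in Theorem~\ref{main.thm}. If $R$ is not finitely generated, then the
unipotent radical of $G$ has dimension at least two, by the theorem of
Weitzenb\"ock \cite{Weitzenbock} and its extension to all characteristics by
Bunnett \cite{Bunnett}.
\end{remark}

\begin{remark}
The implication {\bf 1}$\Rightarrow${\bf 2} applies in particular to finite
groups. Saltman \cite{Saltman} found complex representations of finite groups
whose fields of invariants are not stably rational. Hence there is a connected
solvable $G\subset\GL(V)$ over $\mathbb C$ such that $\mathbb C[V]^G$ is
finitely generated and $Q(\mathbb C[V]^G)$ is not stably rational. The field
$\mathbb C(V)^G$ is rational by Miyata \cite{Miyata}, so it is strictly larger
than $Q(\mathbb C[V]^G)$.
\end{remark}

\begin{thebibliography}{ELM}

\bibitem[AN]{ACN}
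A. A'Campo-Neuen,
Note on a counterexample to Hilbert's fourteenth problem given by P. Roberts,
{\em Indag. Math. (N.S.)} {\bf 5} (1994), 253--257.

\bibitem[Bou]{Boutot}
J.-F. Boutot,
Singularit\'es rationnelles et quotients par les groupes r\'eductifs,
{\em Invent. Math.} {\bf 88} (1987), 65--68.

\bibitem[Bri]{Brion}
M. Brion,
On extensions of algebraic groups with finite quotient,
{\em Pacific J. Math.} {\bf 279} (2015), 135--153.

\bibitem[Bun]{Bunnett}
D. Bunnett,
Weitzenb\"ock's theorem in arbitrary characteristic,
{\tt arXiv:2611.34749}

\bibitem[Dem]{Demazure}
M. Demazure,
Anneaux gradu\'es normaux,
{\em Introduction \`a la th\'eorie des singularit\'es II,}
Travaux en Cours {\bf 37}, Hermann (1988), pp.~35--68.

\bibitem[DG]{DG}
B. Doran and N. Giansiracusa,
Projective linear configurations via non-reductive actions,
{\tt arXiv:1401.0376}

\bibitem[ELM]{ELM}
L. Ein, R. Lazarsfeld, and M. Musta\c t\u a,
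Contact loci in arc spaces,
{\em Compos. Math.} {\bf 140} (2004), 1229--1244.

\bibitem[EG]{EG}
D. Eisenbud and S. Goto,
Linear free resolutions and minimal multiplicity,
{\em J. Algebra} {\bf 88} (1984), 89--133.

\bibitem[Har]{Harbater}
D. Harbater,
Mock covers and Galois extensions,
{\em J. Algebra} {\bf 91} (1984), 281--293.

\bibitem[Has]{Hashimoto}
M. Hashimoto,
Equivariant class group. I. Finite generation of the Picard and the class
groups of an invariant subring,
{\em J. Algebra} {\bf 459} (2016), 76--108.

\bibitem[HR]{HR}
M. Hochster and J. L. Roberts,
Rings of invariants of reductive groups acting on regular rings are
Cohen--Macaulay,
{\em Adv. Math.} {\bf 13} (1974), 115--175.

\bibitem[HK]{HK}
Y. Hu and S. Keel,
Mori dream spaces and GIT,
{\em Michigan Math. J.} {\bf 48} (2000), 331--348.

\bibitem[Mag]{Magid}
A. R. Magid,
Finite generation of class groups of rings of invariants,
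{\em Proc. Amer. Math. Soc.} {\bf 60} (1976), 45--48.

\bibitem[Mat]{CRT}
H. Matsumura,
{\em Commutative Ring Theory,}
Cambridge (1989).

\bibitem[Miy]{Miyata}
T. Miyata,
Invariants of certain groups I,
{\em Nagoya Math. J.} {\bf 41} (1971), 69--73.

\bibitem[Muk]{Mukai}
S. Mukai,
Counterexample to Hilbert's fourteenth problem for the 3-dimensional additive
group, RIMS preprint {\bf 1343} (2001).

\bibitem[Nag]{Nagata}
M. Nagata,
On the 14th problem of Hilbert,
{\em Amer. J. Math.} {\bf 81} (1959), 766--772.

\bibitem[Nag2]{Nagata2}
M. Nagata,
{\em Lectures on the Fourteenth Problem of Hilbert,}
Tata Institute of Fundamental Research (1965).

\bibitem[Rob]{Roberts}
P. Roberts,
An infinitely generated symbolic blow-up in a power series ring and a new
counterexample to Hilbert's fourteenth problem,
{\em J. Algebra} {\bf 132} (1990), 461--473.

\bibitem[Sal]{Saltman}
D. J. Saltman,
Noether's problem over an algebraically closed field,
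{\em Invent. Math.} {\bf 77} (1984), 71--84.

\bibitem[Tev]{Tevelev}
J. Tevelev,
Hilbert's 14th problem for $\mathbb G_a\times\mathbb G_a$,
{\tt arXiv:2612.09366}

\bibitem[Tou]{Tougeron}
J.-C. Tougeron,
{\em Id\'eaux de fonctions diff\'erentiables,}
Springer (1972).

\bibitem[Vak]{Vakil}
R. Vakil,
Murphy's law in algebraic geometry: badly-behaved deformation spaces,
{\em Invent. Math.} {\bf 164} (2006), 569--590.

\bibitem[Wei]{Weitzenbock}
R. Weitzenb\"ock,
\"Uber die Invarianten von linearen Gruppen,
{\em Acta Math.} {\bf 58} (1932), 231--293.

\bibitem[Win]{Winkelmann}
J. Winkelmann,
Invariant rings and quasiaffine quotients,
{\em Math. Z.} {\bf 244} (2003), 163--174.

\bibitem[Zar]{Zariski}
O. Zariski,
Interpr\'etations alg\'ebrico-g\'eom\'etriques du quatorzi\`eme probl\`eme de
Hilbert,
{\em Bull. Sci. Math.} {\bf 78} (1954), 155--168.

\end{thebibliography}
\end{document}
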